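\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\y}{\mathbf{y}}
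\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\Mod}[1]{\mathrm{Mod}(#1)}

\begin{document}

\title{Covers, duality pairs, and definability in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every definable subcategory of a compactly generated triangulated category is covering, and that a class is definable exactly when it is closed under products, pure subobjects and pure quotients. Neither statement requires an enhancement. The covers are extracted from a countable tower built out of pure injective objects. For the homotopy category of a stable $\infty$-category, we show that closure under coproducts and pure quotients already gives covers. This strengthens the approximation and definability theorems of Bird and Williamson for duality pairs, together with the results of Laking and Vit\'oria on which they rest. We also deduce that every compactly generated torsion pair has a right adjacent torsion pair.
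\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A class of modules can be used to build resolutions once every module admits an approximation by it, and these resolutions become canonical once the approximations can be chosen minimal. Purity reduces the existence of approximations to closure properties. A class closed under coproducts and pure quotients is covering~\cite{elbashir, hjcovers}, and a class closed under products and pure submodules is preenveloping~\cite{rs}. The classes having all of these closure properties are the definable ones. The duality pairs of Holm and J{\o}rgensen~\cite{hj} are a convenient source of such classes.

Compactly generated triangulated categories carry their own notions of purity and definability, due to Krause~\cite{krsmash, krcoh}, and Bird and Williamson~\cite{bw} brought duality pairs into this setting. They showed that the left hand class $\A$ of a duality pair $(\A,\B)$ is always closed under pure subobjects, pure quotients and pure extensions. Their two main consequences of this carry additional hypotheses. If the ambient category is \emph{algebraic}, then $\A$ is precovering when it is coproduct closed, preenveloping when it is product closed, and a torsion class when it is closed under coproducts and extensions~\cite[4.3]{bw}. If the ambient categories \emph{underlie strong and stable derivators} and are linked by an Auslander--Gruson--Jensen duality, then the symmetric coproduct closed duality pairs are the pairs of dual definable subcategories~\cite[6.17, 6.19]{bw}.

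These hypotheses are inherited from Laking and Vit\'oria~\cite{lv}, who obtain approximations by lifting a class to a category of dg modules, and from Laking~\cite{laking}, who characterises definability using directed homotopy colimits. The characterisation of definability by closure properties is still stated under an enhancement in later work; see \cite[\S 8]{ss}, \cite[2.17]{bwfunctors} and~\cite{cg}. Without an enhancement, definable subcategories are known to be preenveloping~\cite{amv}. The closest result on the other side is due to Saor\'in and \v{S}\v{t}ov\'i\v{c}ek~\cite[1.4]{ss}: a definable subcategory is a torsion class, and hence precovering, provided that it is the coaisle of a $t$-structure.

Our first main result requires no enhancement and no closure under shifts or extensions, and it produces covers rather than precovers.

\begin{thm*}[Theorems \ref{closure} and \ref{defcovering}]
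Let $\T$ be a compactly generated triangulated category. A class $\D\subseteq\T$ is definable if and only if it is closed under products, pure subobjects and pure quotients. Every such class is covering and preenveloping, and it is a torsion class if and only if it is closed under extensions.
\end{thm*}

For modules, covers are constructed by transfinite recursion. A triangulated category provides homotopy limits and colimits only for countable sequences, so a different construction is needed. We take the homotopy limit of a countable tower whose layers are pure injective. This is a precover, and we show that its failure to be minimal is controlled by a single pure injective object. It can therefore be corrected by taking one injective envelope in the functor category.

In the presence of an enhancement, transfinite recursion is available again, and we can dispense with products and pure subobjects.

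\begin{thm*}[Theorem \ref{enhanced}]
Let $\T$ be a compactly generated triangulated category which is the homotopy category of a stable $\infty$-category. Every class in $\T$ closed under coproducts and pure quotients is covering. If it is also closed under extensions, then it is a torsion class.
\end{thm*}

For algebraic $\T$, the precovering and torsion class statements are those of~\cite{lv}. The theorem applies equally to spectra and other topological examples. Covers for particular classes of complexes appear in~\cite{lz}, but we are not aware of a general existence theorem for covers, even in the algebraic case.

For duality pairs, these results give the following improvement of \cite[4.3, 6.19]{bw}.

\begin{thm*}[Theorem \ref{dp}]
Let $(\A,\B)$ be a duality pair on an arbitrary duality triple $(\T,\U,Q)$.
\begin{enumerate}
\item The class $\A$ is product closed if and only if it is preenveloping, if and only if it is definable. In this case it is covering.
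\item If $(\A,\B)$ is symmetric and one class is closed under products or coproducts, then both are definable and covering. On an Auslander--Gruson--Jensen duality triple they are dual definable subcategories.
\item Suppose that $(\A,\B)$ is symmetric, or that $\A$ is closed under extensions and $\Sigma$, or that $\T$ is the homotopy category of a stable $\infty$-category. Then $\A$ is covering if and only if it is coproduct closed.
\item The class $\A$ is a torsion class whenever it is covering and closed under extensions.
\end{enumerate}
\end{thm*}

Preenvelopes cannot be improved to envelopes in (1), see Example~\ref{noenvelope}. We have not been able to decide whether (3) holds with none of its three alternative hypotheses; Remark~\ref{open} locates the difficulty. In Example~\ref{notduality} we show that pure closure properties do not characterise the left hand classes of duality pairs, a point left open in \cite[\S 4.2]{bw}. Lastly, in Section~\ref{sec:torsion} we remove the enhancement hypotheses from two results on torsion pairs, including the theorem of \v{S}\v{t}ov\'i\v{c}ek and Posp\'i\v{s}il~\cite[3.11]{sp} on adjacent torsion pairs.

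\section{Purity and approximations}
In this section we fix terminology and collect some standard facts, with proofs where these are short. Throughout, $\T$ is a compactly generated triangulated category with shift $\Sigma$. In particular $\T$ has products and its idempotents split. Classes of objects are nonempty and closed under isomorphism.

\subsection{Purity}
Let $\Tc$ be a skeleton of the subcategory of compact objects, and let $\Mod{\Tc}$ be the Grothendieck category of contravariant additive functors from $\Tc$ to abelian groups. The functor
\[
\y\colon\T\to\Mod{\Tc},\qquad \y X=\Hom_\T(-,X)\vert_{\Tc}
\]
is homological, preserves products and coproducts, and reflects isomorphisms. A map $f$ is a \emph{pure monomorphism}, a \emph{pure epimorphism}, or \emph{phantom} according as $\y f$ is monic, epic, or zero. A triangle $X\to Y\to Z\to\Sigma X$ is \emph{pure} if its last map is phantom. We then call $X$ a \emph{pure subobject} of $Y$, $Z$ a \emph{pure quotient} of $Y$, and $Y$ a \emph{pure extension} of $Z$ by $X$. The canonical map from a coproduct to the corresponding product is a pure monomorphism.

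An object $E$ is \emph{pure injective} if $\y E$ is injective. By \cite[1.8, 1.9]{krsmash}, every injective functor is isomorphic to $\y E$ for such an $E$, and the map $\Hom_\T(X,E)\to\Hom(\y X,\y E)$ is bijective for every $X\in\T$. This has the following consequences.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A phantom map with pure injective target is zero.
\item\label{P2} A map with pure injective target extends along any pure monomorphism. In particular, a pure monomorphism with pure injective source splits.
\item\label{P3} Every subfunctor of $\y X$ is the kernel of $\y e$ for some map $e\colon X\to E$ with $E$ pure injective.
\end{enumerate}

\begin{defn}
A class in $\T$ is \emph{definable} if it has the form
\[
\D_\Phi=\{X\in\T:\Hom_\T(h,X)=0\text{ for all }h\in\Phi\}
\]
for a set $\Phi$ of maps in $\Tc$.
\end{defn}

If $C'\xrightarrow{h}C\xrightarrow{f}C''\to\Sigma C'$ is a triangle, then $\Hom_\T(h,X)$ is zero if and only if $\Hom_\T(f,X)$ is surjective. So this agrees with the definition in \cite{krcoh} and \cite[6.7]{bw}. The next lemma is well known, see~\cite{krcoh} and~\cite[4.4]{amv}.

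\begin{lem}\label{basic}
A definable class is closed under products, coproducts, pure subobjects, pure quotients and pure extensions. Each of its objects is a pure subobject of a pure injective object of the class.
\end{lem}
\begin{proof}
Let the class be $\D_\Phi$. The condition that a functor vanishes on $\Phi$ passes to products, subfunctors and quotients, which gives the first four properties. Now fix $h\colon C'\to C$ in $\Phi$, with cone $f\colon C\to C''$.

Let $X\xrightarrow{i}Y\xrightarrow{p}Z\to\Sigma X$ be pure with $X,Z\in\D_\Phi$, and let $x\colon C\to Y$. As $pxh=0$, the map $px$ factors through $f$. As $p$ is a pure epimorphism, we may write $px=px''f$ with $x''\colon C''\to Y$. Then $x=x''f+ix'$ for some $x'\colon C\to X$, so $xh=0$. Hence $Y\in\D_\Phi$.

Finally, let $X\in\D_\Phi$ and choose $e\colon X\to E$ such that $\y e$ is an injective envelope. Suppose that $xh\neq 0$ for some $x\colon C\to E$. Since $\y X$ is essential in $\y E$, there are $g\colon C_1\to C'$ in $\Tc$ and $x_1\colon C_1\to X$ with $ex_1=xhg\neq0$. Since $\y e$ is monic, $x_1$ vanishes on the fibre of $hg$. Thus $x_1=x'hg$ for some $x'\colon C\to X$. But $x'h=0$, a contradiction. Hence $E\in\D_\Phi$.
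\end{proof}

\subsection{Approximations}
Let $\X\subseteq\T$ be a class. A map $\varphi\colon Z\to M$ with $Z\in\X$ is an \emph{$\X$-precover} if every map from an object of $\X$ to $M$ factors through it. It is an \emph{$\X$-cover} if moreover every $g\colon Z\to Z$ with $\varphi g=\varphi$ is invertible. The class is \emph{(pre)covering} if every object has a (pre)cover, and \emph{(pre)enveloping} classes are defined dually. A precovering class closed under summands is closed under coproducts, since any precover of a coproduct of its objects splits. Dually, a preenveloping class closed under summands is closed under products.

Write $\X^\perp=\{W\in\T:\Hom_\T(X,W)=0\text{ for all }X\in\X\}$, and define ${}^\perp\X$ dually. We call $\X$ a \emph{torsion class}, and $(\X,\X^\perp)$ a \emph{torsion pair}, if $\X$ is closed under summands and every $M\in\T$ lies in a triangle $Z\to M\to W\to\Sigma Z$ with $Z\in\X$ and $W\in\X^\perp$. In this case $\X={}^\perp(\X^\perp)$, so $\X$ is closed under coproducts and extensions.

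We need the argument behind the triangulated Wakamatsu lemma~\cite[2.1]{jorgensen} in the following form.

\begin{lem}\label{wakamatsu}
Let $Z\xrightarrow{\varphi}M\xrightarrow{v}W\xrightarrow{w}\Sigma Z$ be a triangle in which $\varphi$ is an $\X$-precover. Given $f\colon X\to W$ with $X\in\X$, form a triangle
\[
Z\xrightarrow{i}Y\to X\xrightarrow{wf}\Sigma Z.
\]
Then $\varphi$ factors through $i$, and if $i$ is a split monomorphism then $f=0$. Consequently, a covering class closed under summands and extensions is a torsion class.
\end{lem}
\begin{proof}
As $\varphi\circ\Sigma^{-1}(wf)=0$, we have $\varphi=\psi i$ for some $\psi\colon Y\to M$. If $i$ splits then $wf=0$, so $f=vg$ for some $g\colon X\to M$. Since $g$ factors through $\varphi$ and $v\varphi=0$, we get $f=0$.

Now suppose that $\varphi$ is a cover and $\X$ is closed under extensions. Then $Y\in\X$, so $\psi=\varphi r$ for some $r$. From $\varphi ri=\varphi$ we see that $ri$ is invertible, so $i$ splits. Hence $W\in\X^\perp$.
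\end{proof}

\subsection{Small pure subobjects}
Fix an infinite cardinal $\mu$ which is at least the number of maps in $\Tc$. The \emph{size} $|X|$ of an object $X$ is the number of maps $C\to X$ with $C\in\Tc$. For $\lambda\geq\mu$, the objects of size at most $\lambda$ include the compact objects, and they are closed under shifts, cones and coproducts with at most $\lambda$ terms.

\begin{lem}\label{small}
Let $\lambda\geq\mu$.
\begin{enumerate}
\item Every map $B_0\to X$ with $|B_0|\leq\lambda$ factors through a pure monomorphism $B\to X$ with $|B|\leq\lambda$. In particular, every nonzero object has a nonzero pure subobject of size at most $\mu$.
\item Every object of size at most $\lambda$ is the homotopy colimit of a sequence $B_0\to B_1\to\cdots$ in which $B_0$ and the cones of all the maps are coproducts of at most $\lambda$ compact objects. In particular, the objects of size at most $\lambda$ have only a set of isomorphism classes.
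\end{enumerate}
\end{lem}
\begin{proof}
Given $b_n\colon B_n\to X$ with $|B_n|\leq\lambda$, let $P_n\to B_n$ be the map from a coproduct whose components are all the maps $x\colon C\to B_n$ with $C\in\Tc$ and $b_nx=0$. Its cone $B_{n+1}$ has size at most $\lambda$, and $b_n$ extends to a map $b_{n+1}\colon B_{n+1}\to X$. The $b_n$ extend to a map $b\colon B\to X$ from the homotopy colimit, and $\y B=\varinjlim\y B_n$ by \cite[1.5]{neemanconnection}. The kernel of $\y b_n$ dies in $\y B_{n+1}$, so $\y b$ is monic. This proves the first claim of (1). For the second, start from a nonzero map with compact source.

For (2), let $|X|\leq\lambda$ and start from the map $B_0\to X$ whose components are all the maps $C\to X$ with $C\in\Tc$. Then $\y b$ is also epic, so $b$ is invertible. Such a sequence is determined by countably many successive choices, each made from a set, which gives the last claim.
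\end{proof}

\section{Definability and closure properties}
In this section we prove the converse of Lemma~\ref{basic}. The known proofs realise directed colimits of functors inside $\T$, which is where an enhancement is used. We avoid this by mapping only into pure injective objects. Write $\mathrm{Def}(\X)$ for the smallest definable class containing $\X$.

\begin{prop}\label{defclosure}
For any class $\X\subseteq\T$, every pure injective object of $\mathrm{Def}(\X)$ is a pure quotient of a product of objects of $\X$. Hence $\mathrm{Def}(\X)$ consists of the pure subobjects of pure quotients of such products.
\end{prop}
\begin{proof}
Let $\Phi$ be the set of all maps $h$ in $\Tc$ such that $\Hom_\T(h,X)=0$ for every $X\in\X$, so that $\mathrm{Def}(\X)=\D_\Phi$. Fix $C\in\Tc$. For each map $h\colon C'\to C$ in $\Tc$ which is not in $\Phi$, choose $X_h\in\X$ and $a_h\colon C\to X_h$ with $a_hh\neq0$. These assemble to a map
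\[
a_C\colon C\to P_C=\prod_h X_h,
\]
and $a_Ch=0$ implies $h\in\Phi$.

Let $E\in\D_\Phi$ be pure injective, and let $x\colon C\to E$. By the above, $\ker(\y a_C)\subseteq\ker(\y x)$. As $\y E$ is injective, $\y x$ factors through $\y a_C$. As $\y$ is bijective on maps into $E$, it follows that $x=b_xa_C$ for some $b_x\colon P_C\to E$. Letting $C$ and $x$ vary, the $b_x$ define a pure epimorphism $\bigoplus_{(C,x)}P_C\to E$. By \ref{P2} it extends to $\prod_{(C,x)}P_C$, and the extension is again a pure epimorphism. This proves the first statement, and the second follows from Lemma~\ref{basic}.
\end{proof}

\begin{thm}\label{closure}
Let $\X\subseteq\T$ be closed under products and pure subobjects. Then $\X$ is preenveloping, and it is definable if and only if it is closed under pure quotients.
\end{thm}
\begin{proof}
The second statement follows from Proposition~\ref{defclosure} and Lemma~\ref{basic}. For the first we argue as in~\cite{rs}. Given $M\in\T$, put $\lambda=\mu+|M|$. By Lemma~\ref{small}(2), there is up to isomorphism only a set of maps $M\to B$ with $B\in\X$ and $|B|\leq\lambda$. By Lemma~\ref{small}(1), every map from $M$ to an object of $\X$ factors through one of them. The induced map from $M$ to the product of their targets is therefore a preenvelope.
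\end{proof}

\section{Covers by definable subcategories}
We now come to the central result of the paper.

\begin{thm}\label{defcovering}
Every definable class in a compactly generated triangulated category is covering. It is a torsion class if and only if it is closed under extensions.
\end{thm}

The proof relies on three lemmas. Throughout the section we fix a definable class $\D=\D_\Phi$ and an object $M\in\T$.

\subsection{A tower of approximations}
For $N\in\T$, let $\tau N\subseteq\y N$ be the subfunctor consisting of those maps $C\to N$ which factor through an object of $\D$. The functor $\tau N$ vanishes on $\Phi$.

Set $M_0=M$. Given $M_n$, use \ref{P3} to choose $e_n\colon M_n\to E_n$ with $E_n$ pure injective and $\ker(\y e_n)=\tau M_n$, and form a triangle
\[
\Sigma^{-1}E_n\xrightarrow{j_n}M_{n+1}\xrightarrow{p_n}M_n\xrightarrow{e_n}E_n.
\]
This is a relative form of the Adams towers of~\cite{christensen}, and of the towers used for dual Brown representability in~\cite{krbrown}. If $g\colon X\to M_n$ has $X\in\D$, then $e_ng$ is phantom, hence zero by \ref{P1}. Thus
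\begin{equation}\label{lift}
\Hom_\T(X,p_n)\text{ is surjective for all }X\in\D\text{ and }n\geq0.
\end{equation}
Let $Z$ be the homotopy limit of the tower, defined by a triangle
\[
Z\xrightarrow{(q_n)}\prod_{n\geq0}M_n\xrightarrow{1-\mathrm{shift}}\prod_{n\geq0}M_n\to\Sigma Z.
\]
Then $p_nq_{n+1}=q_n$. Moreover, any family $g_n\colon X\to M_n$ with $p_ng_{n+1}=g_n$ has the form $g_n=q_ng$ for some $g\colon X\to Z$. Put $\varphi=q_0\colon Z\to M$.

\begin{lem}\label{precover}
The map $(q_n)\colon Z\to\prod_nM_n$ is a pure monomorphism, and $\varphi$ is a $\D$-precover.
\end{lem}
\begin{proof}
The image of $\y p_n$ is $\tau M_n$. By \eqref{lift}, the image of $\y M_{n+k}\to\y M_n$ contains $\tau M_n$ for every $k\geq1$, and so it equals $\tau M_n$. Hence the tower of groups $\Hom_\T(C,M_n)$ satisfies the Mittag-Leffler condition for every compact $C$. Its $\varprojlim^1$ therefore vanishes, which says that $1-\mathrm{shift}$ is a pure epimorphism. Equivalently, $(q_n)$ is a pure monomorphism.

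As $q_n=p_nq_{n+1}$, the image of $\y q_n$ lies in $\tau M_n$. So $\y Z$ embeds in $\prod_n\tau M_n$, which vanishes on $\Phi$, and thus $Z\in\D$. Finally, by \eqref{lift} a map $X\to M$ with $X\in\D$ lifts to a compatible family of maps $X\to M_n$. It therefore factors through $\varphi$.
\end{proof}

As $M$ was arbitrary, $\D$ is precovering. The particular precover $\varphi$ has the following additional property.

\begin{lem}\label{splits}
Let $i\colon Z\to Y$ be a pure monomorphism with $Y\in\D$. If $\varphi$ factors through $i$, then $i$ splits.
\end{lem}
\begin{proof}
We construct maps $\psi_n\colon Y\to M_n$ with $\psi_ni=q_n$ and $p_n\psi_{n+1}=\psi_n$. The hypothesis provides $\psi_0$. Given $\psi_n$, use \eqref{lift} to choose $\psi'\colon Y\to M_{n+1}$ with $p_n\psi'=\psi_n$. Then $p_n(\psi'i-q_{n+1})=0$, so $\psi'i-q_{n+1}=j_nu$ for some $u\colon Z\to\Sigma^{-1}E_n$. By \ref{P2} we may write $u=u'i$, and $\psi_{n+1}=\psi'-j_nu'$ satisfies both equations.

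Choose $r\colon Y\to Z$ with $q_nr=\psi_n$ for all $n$. Then $q_nri=q_n$ for all $n$. The maps $\y q_n$ are jointly monic by Lemma~\ref{precover}, so $\y(ri)$ is the identity. Hence $ri$ is invertible and $i$ splits.
\end{proof}

\subsection{Passing to a cover}
Complete $\varphi$ to a triangle $F\xrightarrow{k}Z\xrightarrow{\varphi}M\to\Sigma F$.

\begin{lem}\label{fibre}
The object $F$ has a $\D$-precover $\gamma\colon G\to F$ with $G$ pure injective.
\end{lem}
\begin{proof}
Since $\D$ is precovering, there is a $\D$-precover $g\colon X\to F$. By Lemma~\ref{basic} there is a pure triangle
\[
X\xrightarrow{e}G\to X'\xrightarrow{\delta}\Sigma X
\]
with $G$ pure injective and $G,X'\in\D$. Apply Lemma~\ref{wakamatsu} to the precover $\varphi$ and the map $f=(\Sigma g)\delta\colon X'\to\Sigma F$. As $f$ is phantom, the resulting triangle $Z\xrightarrow{i}Y\to X'\to\Sigma Z$ is pure, so $Y\in\D$ by Lemma~\ref{basic}. The map $\varphi$ factors through $i$, so $i$ splits by Lemma~\ref{splits}, and hence $f=0$. This means that $g=\gamma e$ for some $\gamma\colon G\to F$. Since $g$ is a precover, so is $\gamma$.
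\end{proof}

It remains to discard a summand of $Z$. We adapt the familiar construction of a right minimal version of a map with injective source, compare~\cite{ks}.

\begin{proof}[Proof of Theorem \ref{defcovering}]
Let $\kappa=k\gamma\colon G\to Z$ with $\gamma$ as in Lemma~\ref{fibre}, and let $K=\ker(\y\kappa)$. The injective functor $\y G$ contains an injective envelope of $K$ as a summand. Since $G$ and $\y G$ have the same endomorphism ring, there is a decomposition $G=G_0\oplus G_1$ such that $K$ is an essential subfunctor of $\y G_0$.

We have $K\cap\y G_1=0$, so $\kappa\vert_{G_1}$ is a pure monomorphism, and it splits by \ref{P2}. Use it to write $Z=G_1\oplus Z'$, with inclusion $\iota\colon Z'\to Z$ and projection $\pi\colon Z\to Z'$. Since $\varphi\kappa=0$, the map $\varphi$ vanishes on $G_1$. Thus $\varphi=\varphi'\pi$ where $\varphi'=\varphi\iota$, and so $\varphi'\colon Z'\to M$ is a $\D$-precover.

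To see that $\varphi'$ is a cover, we must show that $1-s$ is invertible whenever $s\colon Z'\to Z'$ satisfies $\varphi's=0$. The map $\iota s$ is killed by $\varphi$, so it factors through $k$. As $Z'\in\D$ and $\gamma$ is a precover, $\iota s$ factors through $\kappa$. Now $\pi\kappa$ vanishes on $G_1$, so
\[
s=\pi\iota s=\theta t,\qquad\text{where }\theta=\pi\kappa\vert_{G_0}\colon G_0\to Z'
\]
and $t$ is some map $Z'\to G_0$.

The map $\y\theta$ vanishes on $K$, so the endomorphism $\y(1-t\theta)$ of $\y G_0$ is the identity on $K$. As $K$ is essential, this endomorphism is monic. Its image is then injective and contains $K$, so it is all of $\y G_0$. Hence $1-t\theta$ is invertible. It follows that $1-s=1-\theta t$ is invertible, with inverse $1+\theta(1-t\theta)^{-1}t$.

Thus $\D$ is covering. The statement about torsion classes follows from Lemma~\ref{wakamatsu}.
\end{proof}

\section{Covers by coproduct closed classes}
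If a class is not closed under products, there is no reason for it to contain the homotopy limit used above. In this section we obtain covers for such classes in two situations.

\subsection{The enhanced case}
We say that $\T$ is \emph{enhanced} if it is triangle equivalent to the homotopy category of a stable $\infty$-category $\mathcal{C}$. This holds if $\T$ is algebraic, or is the homotopy category of a stable model category.

\begin{thm}\label{enhanced}
Suppose that $\T$ is enhanced, and that $\X\subseteq\T$ is closed under coproducts and pure quotients. Then $\X$ is covering. It is a torsion class if and only if it is closed under extensions.
\end{thm}

Fix an enhancement $\mathcal{C}$ for this subsection. By \cite[1.4.4.1]{ha}, $\mathcal{C}$ has all small colimits and the compact objects of $\T$ are compact in $\mathcal{C}$. So $\y$ sends filtered colimits in $\mathcal{C}$ to colimits in $\Mod{\Tc}$.

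Given $\psi\colon Y\to M$ and $\psi'\colon Y'\to M$, a \emph{map over $M$} is a map $u\colon Y\to Y'$ with $\psi'u=\psi$ in $\T$. A \emph{chain over $M$} is a functor from an ordinal to the slice $\mathcal{C}_{/M}$. We build chains by recursion. At a successor stage we may append any map over $M$, since such a map lifts to $\mathcal{C}_{/M}$ once a homotopy is chosen. At a limit stage we take the colimit.

\begin{lem}\label{count}
Let $|B|\leq\mu$.
\begin{enumerate}
\item If $\lambda$ is infinite and $|X|\leq\lambda=\lambda^\mu$, then $\Hom_\T(B,X)$ has at most $\lambda$ elements.
\item The functor $\Hom_\T(B,-)$ commutes with colimits of chains of length $\mu^+$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{small}(2), $B$ is obtained from compact objects by taking cones and coproducts with at most $\mu$ terms. The class of objects $B'$ such that each $\Hom_\T(\Sigma^jB',X)$ has at most $\lambda$ elements contains the compact objects and is closed under these operations. This gives (1). The same is true of the class of $\mu^+$-compact objects of $\mathcal{C}$ by \cite[5.3.4.15]{htt}, which gives (2).
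\end{proof}

The next result is a triangulated counterpart of the key step in El Bashir's proof of the existence of flat covers~\cite{bee, elbashir}.

\begin{prop}\label{large}
For every $M\in\T$ there is a cardinal $\lambda\geq\mu$ with the following property. If $\psi\colon X\to M$ has $|X|>\lambda$, then there is a pure monomorphism $b\colon B\to X$ with $B\neq0$ and $\psi b=0$.
\end{prop}
\begin{proof}
Let $\mathcal{B}$ be a set of representatives for the objects of size at most $\mu$, and put $\lambda=(\mu+|M|+\mathrm{card}\,\mathcal{B})^\mu$. Then $\lambda^\mu=\lambda$ and $\lambda\geq\mu^+$. Let $\psi\colon X\to M$ have $|X|>\lambda$.

For each $B\in\mathcal{B}$ and each map $B\to M$ which factors through $\psi$, choose one lift $B\to X$. These lifts define a map $n_0\colon N_0\to X$ from a coproduct. Extend it to a chain $(n_\beta\colon N_\beta\to X)_{\beta<\mu^+}$ over $X$ as follows. The object $N_{\beta+1}$ is the cone of the map $\bigoplus B\to N_\beta$ whose components are all the maps $x\colon B\to N_\beta$ with $B\in\mathcal{B}$ and $n_\beta x=0$. Let $n\colon N\to X$ be the colimit. By Lemma~\ref{count}(1) and induction, all the $N_\beta$ and $N$ have size at most $\lambda$. By Lemma~\ref{count}(2), the map $\Hom_\T(B,n)$ is injective whenever $|B|\leq\mu$.

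Form a triangle $N\xrightarrow{n}X\xrightarrow{c}Y\to\Sigma N$. We have $Y\neq0$ because $|X|>\lambda$. So Lemma~\ref{small}(1) gives a pure monomorphism $b'\colon B\to Y$ with $0\neq B\in\mathcal{B}$. As $\Hom_\T(\Sigma^{-1}B,n)$ is injective, $b'=cb''$ for some $b''\colon B\to X$. By the choice of $N_0$, there is a map $a\colon B\to N$ with $\psi na=\psi b''$. Put $b=b''-na$. Then $\psi b=0$, and $b$ is a pure monomorphism because $cb=b'$ is one.
\end{proof}

Steps 1 and 3 below follow Enochs' argument for modules~\cite{enochs}.

\begin{proof}[Proof of Theorem \ref{enhanced}]
The colimit of a chain is a pure quotient of the coproduct of its terms, so $\X$ is closed under colimits of chains. Fix $M\in\T$. In this proof, all objects over $M$ are understood to lie in $\X$. Call $\psi\colon Y\to M$ \emph{tight} if every map over $M$ with source $(Y,\psi)$ is a pure monomorphism. Since $\y$ preserves filtered colimits, the colimit of a chain of tight objects is tight.

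\emph{Step 1: every object $Y$ over $M$ maps to a tight one.} We first claim that there is a map $u\colon Y\to Y'$ over $M$ such that $\ker\y(vu)=\ker\y u$ for every further map $v\colon Y'\to Y''$ over $M$. If not, we could build arbitrarily long chains $(Y_\beta)$ starting at $Y$ in which $\ker(\y Y\to\y Y_\beta)$ grows strictly at each successor stage. This is impossible, since $\y Y$ has only a set of subfunctors.

Now form a chain $Y=Y_0\to Y_1\to\cdots$ of length $\omega$ in which every map has this property, with colimit $Y_\omega$. Let $v$ be a map over $M$ with source $Y_\omega$. An element of $\ker\y v$ comes from some $\y Y_n$, and by construction it is already zero in $\y Y_{n+1}$. So $Y_\omega$ is tight.

\emph{Step 2: there is a tight precover.} Take $\lambda$ as in Proposition~\ref{large}. If $\psi\colon Y\to M$ has $|Y|>\lambda$, then $\psi$ factors through the cone of a nonzero pure monomorphism $B\to Y$. This cone is a pure quotient of $Y$, so it lies in $\X$, and therefore $\psi$ is not tight. By Lemma~\ref{small}(2), the tight objects thus have a set of representatives. By Step 1, their coproduct is a precover of $M$. Applying Step 1 to this coproduct gives a tight precover $\varphi\colon Z\to M$.

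\emph{Step 3: $\varphi$ is a cover.} Let $g\colon Z\to Z$ satisfy $\varphi g=\varphi$. By tightness $\y g$ is monic. Suppose that it is not epic, and build a chain over $M$ as follows. Start with $Y_0=(Z,\varphi)$. Given $Y_\beta$, use the precover property to choose $r_\beta\colon Y_\beta\to Z$ over $M$, and put $Y_{\beta+1}=(Z,\varphi)$ with transition map $gr_\beta$.

By induction every $Y_\beta$ is tight. Hence all the maps in the chain $(\y Y_\beta)$ are monic, while no map $\y Y_\beta\to\y Y_{\beta+1}$ is epic. So $|Y_\nu|\geq\nu$ for every infinite cardinal $\nu$. On the other hand $r_\nu$ is a pure monomorphism, so $|Y_\nu|\leq|Z|$. Taking $\nu>|Z|$ gives a contradiction. Thus $g$ is invertible, and $\X$ is covering.

Summands are pure quotients, so the last statement follows from Lemma~\ref{wakamatsu}.
\end{proof}

\subsection{The suspended case}
We return to an arbitrary $\T$. Neeman~\cite[2.3]{neemant} proved that, for any set $S$ of objects, the smallest class containing $S$ and closed under coproducts, summands, extensions and $\Sigma$ is the aisle of a $t$-structure. This has the following consequence.

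\begin{prop}\label{suspended}
If $\X\subseteq\T$ is closed under coproducts, pure subobjects, extensions and $\Sigma$, then it is the aisle of a $t$-structure. In particular it is covering.
\end{prop}
\begin{proof}
The objects of $\X$ of size at most $\mu$ form a set up to isomorphism, so they generate an aisle $\X'\subseteq\X$. For $X\in\X$, take the triangle $X'\to X\to W\to\Sigma X'$ with $X'\in\X'$ and $W\in(\X')^\perp$. Then $W\in\X$, as $X$ and $\Sigma X'$ lie in $\X$. If $W\neq0$, then by Lemma~\ref{small}(1) it has a nonzero pure subobject of size at most $\mu$. This subobject lies in $\X'$, contradicting $W\in(\X')^\perp$. Hence $\X=\X'$. The inclusion of an aisle has a right adjoint, whose counit provides covers.
\end{proof}

\section{Application to duality pairs}
In this section we apply the preceding results to duality pairs, after recalling what we need from~\cite{bw}.

A \emph{duality triple} $(\T,\U,Q)$ is given by compactly generated triangulated categories $\T$ and $\U$ and contravariant exact functors between them in both directions, each denoted $Q$. These are required to take pure injective values, to turn coproducts into products, and to come with natural pure monomorphisms $i_X\colon X\to Q^2X$ satisfying $Q(i_X)i_{QX}=1$. A \emph{duality pair} $(\A,\B)$ is given by a class $\B\subseteq\U$ closed under finite coproducts and summands, together with $\A=\{X\in\T:QX\in\B\}$. It is \emph{symmetric} if $(\B,\A)$ is a duality pair as well. An \emph{Auslander--Gruson--Jensen duality triple} carries in addition a duality $D$ between the compact objects of $\T$ and $\U$, with natural isomorphisms $\Hom_\Z(\Hom(C,X),\Q/\Z)\simeq\Hom(DC,QX)$ in both directions~\cite[6.9]{bw}.

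We use three results of Bird and Williamson, none of which involves an enhancement.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} In any duality pair, $\A$ is closed under pure subobjects, pure quotients and pure extensions~\cite[4.3]{bw}.
\item\label{D2} If one class of a symmetric duality pair is closed under products or under coproducts, then both classes are closed under both~\cite[4.7]{bw}.
\item\label{D3} On an Auslander--Gruson--Jensen duality triple, each definable class $\D$ forms a symmetric duality pair with its dual definable class $\D^d$~\cite[6.17]{bw}.
\end{enumerate}

\begin{thm}\label{dp}
Let $(\A,\B)$ be a duality pair on a duality triple $(\T,\U,Q)$.
\begin{enumerate}
\item The class $\A$ is product closed if and only if it is preenveloping, if and only if it is definable. In this case it is covering.
\item If $(\A,\B)$ is symmetric and one class is closed under products or coproducts, then both classes are definable and covering. On an Auslander--Gruson--Jensen duality triple we moreover have $\B=\A^d$ and $\A=\B^d$.
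\item Suppose that $(\A,\B)$ is symmetric, or that $\A$ is closed under extensions and $\Sigma$, or that $\T$ is enhanced. Then $\A$ is covering if and only if it is coproduct closed.
\item If $\A$ is covering and closed under extensions, then it is a torsion class.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{D1} and Theorem~\ref{closure}, if $\A$ is product closed then it is preenveloping and definable. Since $\A$ is closed under summands, either of these properties implies that it is product closed. Together with Theorem~\ref{defcovering}, this proves (1).

For (2), both classes are product closed by \ref{D2}, so (1) applies to $(\A,\B)$ and to $(\B,\A)$. On an Auslander--Gruson--Jensen duality triple, symmetry and \ref{D3} show that $\B$ and $\A^d$ are both equal to $\{Y\in\U:QY\in\A\}$. In the same way $\A=\B^d$.

For (3), a covering class closed under summands is coproduct closed. In view of \ref{D1}, the converse follows in the three cases from (2), Proposition~\ref{suspended} and Theorem~\ref{enhanced} respectively. Finally, (4) is Lemma~\ref{wakamatsu}.
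\end{proof}

\begin{rem}\label{open}
We do not know whether a class closed under coproducts and pure quotients is covering in every compactly generated triangulated category. This would remove the hypotheses from Theorem~\ref{dp}(3). The enhancement enters the proof of Theorem~\ref{enhanced} through colimits of chains of uncountable cofinality, and we have no substitute for these in general.
\end{rem}

The first of the following examples shows that preenvelopes, unlike precovers, cannot always be made minimal.

\begin{ex}\label{noenvelope}
Let $\D\subseteq\mathsf{D}(\Z)$ be the class of torsion-free abelian groups in degree zero. It is defined by the identity maps of the objects $\Sigma^n\Z$ for $n\neq0$ and $\Z/p$ for $p$ prime. Suppose that $u\colon\Sigma^{-1}\Q\to P$ is a $\D$-envelope, and let $0\to P\to P'\to\Q\to0$ be the extension which it classifies.

A free resolution $0\to P_1\to P_0\to\Q\to0$ is classified by a map $\Sigma^{-1}\Q\to P_1$, which is a preenvelope since $\mathrm{Ext}^1_\Z(P_0,-)=0$. By minimality of $u$, the comparison map $P\to P_1$ is injective. So $P'$ embeds in $P_0$, and is free. Any endomorphism of $P'$ over $\Q$ restricts to an endomorphism $g$ of $P$ with $gu=u$, and hence is invertible. Thus $P'\to\Q$ is a projective cover. But $\Q$ has no projective cover, so $\D$ is not enveloping.
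\end{ex}

By Theorem~\ref{closure} and \ref{D3}, on an Auslander--Gruson--Jensen duality triple every product closed class with the closure properties in \ref{D1} is the left hand class of a duality pair. The second example shows that this fails for coproduct closed classes. In particular, Theorem~\ref{enhanced} reaches classes which duality pairs do not.

\begin{ex}\label{notduality}
Let $R$ be a nonzero Boolean ring without atoms, and consider the duality triple $(\mathsf{D}(R),\mathsf{D}(R),(-)^+)$ given by the character dual~\cite[3.14]{bw}. Let $\X$ consist of the complexes whose homology modules are semiartinian, meaning that each of their nonzero quotients has a simple submodule. Semiartinian modules form a localising subcategory, and pure triangles give short exact sequences on homology. So $\X$ is closed under coproducts, pure subobjects, pure quotients and pure extensions.

Let $S\in\X$ be the direct sum of the modules $R/\mathfrak{m}$ over all maximal ideals $\mathfrak{m}$. All $R$-modules are flat, so $S^+$ is injective. It contains every simple module, so it is a cogenerator. The injective module $R^+$ is therefore a summand of $(S^+)^J\simeq(S^{(J)})^+$ for some set $J$. If $(\X,\B)$ were a duality pair, we would get $R^+\in\B$ and hence $R\in\X$. But $R$ has zero socle.
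\end{ex}

\section{Application to torsion pairs}\label{sec:torsion}
We finish with two consequences for an arbitrary compactly generated triangulated category $\T$. For a set $S$ of compact objects, $({}^\perp(S^\perp),S^\perp)$ is a torsion pair by \cite[4.3]{ai}. The following was proved for algebraic $\T$ in \cite[3.11]{sp}. When the torsion pair is a $t$-structure, it is contained in \cite[1.4]{ss}.

\begin{cor}
For any set $S$ of compact objects of $\T$, the class $S^\perp$ is a covering torsion class. Thus every compactly generated torsion pair has a right adjacent torsion pair $(S^\perp,S^{\perp\perp})$.
\end{cor}
\begin{proof}
The class $S^\perp$ is closed under extensions, and it is defined by the identity maps of the objects of $S$. So Theorem~\ref{defcovering} applies.
\end{proof}

The last result is observed in \cite[\S 8]{ss} in the presence of an enhancement.

\begin{cor}
The coaisle of a $t$-structure on $\T$ is definable if and only if it is closed under pure quotients.
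\end{cor}
\begin{proof}
A coaisle $\V$ is closed under products, extensions and $\Sigma^{-1}$. Suppose that it is closed under pure quotients, and let $X\to Y\to Z\to\Sigma X$ be a pure triangle with $Y\in\V$. Then $\Sigma^{-1}Z\in\V$, and so $X\in\V$. Hence $\V$ is closed under pure subobjects, and it is definable by Theorem~\ref{closure}. The converse is part of Lemma~\ref{basic}.
\end{proof}

\end{document}
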